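\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Hy}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ov}{\overline}
\newcommand{\what}{\widehat}
\newcommand{\TopO}{\mathrm{Top/O}}
\newcommand{\GO}{\mathrm{G/O}}
\newcommand{\GTop}{\mathrm{G/Top}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Out}{Out}

\title{Divisibility and asymmetry for exotic aspherical space forms}
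\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed flat or hyperbolic $n$-manifold and let $\Sigma$ be a homotopy $n$-sphere. We relate finite group actions on $M\#\Sigma$ to the divisibility of $\Sigma$. For every $n\ge5$ and every finite group $G$, we construct a hyperbolic $M$ with $\Isom(M)\cong G$ such that a subgroup $H\le G$ is realized on $M\#\Sigma$ exactly when $|H|$ divides $\Sigma$. Hence, whenever $\Theta_n\ne0$, there are asymmetric manifolds $M\#\Sigma$ with $\Isom(M)$ arbitrarily large. If a finite group acts freely on $T^n\#\Sigma$, we prove that its exponent divides $\Sigma$, and that its order need not. We also determine the orders of groups for which all free actions are standard. These results answer two questions of Bustamante and Tshishiku.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented aspherical space form, that is, a flat or hyperbolic manifold, of dimension $n\ge5$. Let $\Sigma$ belong to the group $\Theta_n$ of homotopy spheres. The manifold $M\#\Sigma$ is homeomorphic to $M$, and we ask which finite groups act smoothly on it.

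Farrell and Jones \cite{FJ90} found that an orientation-reversing symmetry of $M$ can be lost on $M\#\Sigma$. Bustamante and Tshishiku took up the orientation-preserving problem in \cite{BT22,BT21}. The three main results of \cite{BT21} are as follows; the terminology is recalled below.

\begin{thm}[Bustamante--Tshishiku]\label{thm:BT}\
\begin{enumerate}[(a)]
\item If $n=7$, free actions of groups of odd order on $M\#\Sigma$ are standard.
\item If $p$ is prime and $\Z/p$ acts freely on $T^n\#\Sigma$, then $\Sigma\in p\Theta_n$.
\item Given $d$, there are infinitely many $n$ for which some hyperbolic $n$-manifold $M$ with $|\Isom(M)|\ge d$ has an asymmetric smoothing $M\#\Sigma$.
\end{enumerate}
\end{thm}

We give the optimal forms of (a) and (c) in Theorems \ref{thm:standard} and \ref{thm:asymmetric}. Theorem \ref{thm:tori} extends (b) to all finite groups, and Theorem \ref{thm:failure} disproves the stronger extension that one would first guess.

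\subsection{Standard actions and the divisibility property}

An isometric action of $G$ on $M$ induces an action on $M\#(|G|\what\Sigma)$ for any $\what\Sigma\in\Theta_n$: attach a copy of $\what\Sigma$ at each point of a free orbit. An action equivalent to one of these is \emph{standard}. We allow any constant curvature metric on $M$, but we do require the action on $M$ to be isometric, which is what the proof of Theorem \ref{thm:BT}(a) provides.

\begin{mainthm}[Standard actions in all dimensions]\label{thm:standard}
For $n\ge5$ and $d\ge1$, the following are equivalent.
\begin{enumerate}[(i)]
\item For every aspherical space form $M^n$ and every $\Sigma\in\Theta_n$, every free action of a group of order $d$ on $M\#\Sigma$ is standard.
\item The integer $d$ is odd and is prime to $|\Theta_k|$ for $5\le k<n$.
\end{enumerate}
If (ii) fails, then $\Z/d$ has a nonstandard free action on $T^n\#\Sigma$ for every $\Sigma\in d\Theta_n$.
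\end{mainthm}

Following \cite{BT21}, an action of $G$ on $M\#\Sigma$ has the \emph{divisibility property} if $\Sigma\in|G|\Theta_n$. It was shown there that all free actions have this property when $n=7$.

\begin{mainthm}[Free actions on exotic tori]\label{thm:tori}
Let $n\ge5$. If a finite group $G$ acts freely on $T^n\#\Sigma$, then $\Sigma$ is divisible by the exponent of $G$. In particular, the action has the divisibility property if the Sylow subgroups of $G$ are cyclic, and $\Z/d$ acts freely on $T^n\#\Sigma$ if and only if $\Sigma\in d\Theta_n$.
\end{mainthm}

Question 2.4 of \cite{BT21} asks whether the divisibility property can fail for a free action on $W\#\Sigma$ with $W$ nonpositively curved. It can fail for tori, so the exponent in Theorem \ref{thm:tori} cannot be replaced by the order. For other space forms it can fail even for $\Z/2$. Write $\eta\alpha$ for the composition of $\alpha\in\Theta_{n-1}=\pi_{n-1}(\TopO)$ with the Hopf map.

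\begin{mainthm}[Failure of divisibility]\label{thm:failure}\
\begin{enumerate}[(i)]
\item For each $r\ge3$ there are infinitely many $n$ for which $(\Z/7)^r$ acts freely on some $T^n\#\Sigma$ with $\Sigma\notin7^r\Theta_n$. For $r=3$ one can take $n=6175$.
\item For each $n\ge7$ there is a stably parallelizable hyperbolic $n$-manifold $M$ such that $M\#\eta\alpha$ has a free involution for every $\alpha\in\Theta_{n-1}$. There is also a stably parallelizable flat $M$ with this property and with holonomy $\Z/2$. If $n=9$ or $n=8k+2$ with $k\ge1$, one can choose $\alpha$ with $\eta\alpha\notin2\Theta_n$.
\end{enumerate}
\end{mainthm}

These failures are not caused by an inertia group. The manifolds $M$ involved are stably parallelizable, so $M\#\Sigma$ determines $\Sigma$ up to sign (see \S\ref{sec:smoothing}).

\subsection{Asymmetric manifolds}

A smooth manifold is \emph{asymmetric} if its diffeomorphism group has no nontrivial finite subgroup. Question 1.3 of \cite{BT21} asks whether Theorem \ref{thm:BT}(c) holds in a prescribed dimension. The dimensions obtained there are certain integers $4k-1$, chosen so that a new odd prime divides $|bP_{4k}|$.

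For hyperbolic $M$, Mostow rigidity identifies $\Isom(M)$ with $\Out(\pi_1(M\#\Sigma))$. A subgroup is \emph{realized} on $M\#\Sigma$ if it lifts to $\Diff(M\#\Sigma)$. By a theorem of Borel \cite{Borel}, every finite subgroup of $\Diff(M\#\Sigma)$ is such a lift.

\begin{mainthm}[Prescribed symmetry]\label{thm:asymmetric}
Let $n\ge5$ and let $G$ be a finite group. There is a closed oriented hyperbolic $n$-manifold $M$ with $\Isom(M)=\Isom^+(M)\cong G$ such that, for every $\Sigma\in\Theta_n$ and every $H\le G$,
\[H\text{ is realized on }M\#\Sigma\quad\Longleftrightarrow\quad\Sigma\in|H|\Theta_n.\]
\end{mainthm}

\begin{cor}\label{cor:asymmetric}
Fix $n\ge5$, $\Sigma\in\Theta_n$ and a finite group $G$. There is a closed oriented hyperbolic $n$-manifold $M$ with $\Isom^+(M)\cong G$ and $M\#\Sigma$ asymmetric if and only if $\Sigma\notin p\Theta_n$ for every prime $p$ dividing $|G|$. In particular, there are asymmetric $n$-manifolds $M\#\Sigma$ with $|\Isom(M)|$ arbitrarily large if and only if $\Theta_n\ne0$.
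\end{cor}

\subsection{About the proofs}

As in \cite{BT21}, a free action gives a cover $\pi:M\to Q$ and a class $x\in[Q,\TopO]$ whose pullback is the smoothing $M\#\Sigma$. Our main tool is the transfer in stable cohomotopy. If $\pi$ is a composite of covers pulled back from graphs, it shows that $|G|x$ is the smoothing $Q\#\Sigma$. When $Q$ is stably parallelizable, we can then split off the top cell, as Farrell and Jones did in \cite{FJ89}.

{\it About Theorem \ref{thm:tori}.} For a cyclic $p$-group, $\pi$ is a composite of covers pulled back from the circle. We show that $Q$ is stably parallelizable unless the group is $\Z/4$, which we treat separately.

{\it About Theorem \ref{thm:failure}.} For (i), we find a torus quotient $Q$ whose top cell is attached nontrivially at the prime $7$. This makes a generator of $bP_{n+1}$ divisible by $7$ in $[Q,\TopO]$. Part (ii) comes from a framed circle that doubles in the cover.

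{\it About Theorem \ref{thm:asymmetric}.} Belolipetsky and Lubotzky \cite{BL} realize every finite group as an isometry group, using covers pulled back from graphs. We need $M/G$ to be stably parallelizable as well. The version of their construction in \cite{BT22} makes $M$ stably parallelizable for even $n$, but for odd $n$ only after a cover of degree at most $4$. We remove this defect using profinite malnormality \cite{WZ}. For other uses of virtual specialness to control normalizers, see \cite{ACM,BC}.

\subsection{Further directions}

We do not determine all groups whose free actions on $T^n\#\Sigma$ have the divisibility property; the groups $(\Z/p)^2$ remain open. We also say nothing new about actions of $\mathrm{SL}_n(\Z)$ on exotic tori. For those see \cite{BKKT}, where the classes $\eta\alpha$ also play a role.

\subsection*{Section outline} We collect background in \S\ref{sec:smoothing}, and study transfers and prove Theorem \ref{thm:standard} in \S\ref{sec:transfer}. The facts about flat manifolds in \S\ref{sec:flat} are used for Theorem \ref{thm:tori} in \S\ref{sec:tori}. Theorems \ref{thm:failure} and \ref{thm:asymmetric} are proved in \S\ref{sec:failure} and \S\ref{sec:asymmetric}.

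\subsection*{Conventions} Space forms are closed, connected and oriented. Actions on $M\#\Sigma$ are smooth, and free ones are assumed to preserve orientation. We allow $\Sigma=0$.

\section{Background from smoothing theory}\label{sec:smoothing}

\subsection{Smooth structures}
The space $\TopO$ is an infinite loop space, so $[W,\TopO]=\E^0(W)$ for a cohomology theory $\E^*$. Its homotopy groups are finite. They are $\Theta_k$ for $k\ge5$, and for $k\le4$ the only nonzero one is $\pi_3=\Z/2$.

Let $W$ be a closed connected oriented smooth manifold of dimension $n\ge5$. By \cite{KS}, $\E^0(W)$ classifies smoothings of $W$ up to concordance, compatibly with covers, and concordant smoothings are isotopic. Write $W_x$ for the smoothing given by $x$, and $W^\circ$ for the complement of an open disk. If $c_W:W\to S^n$ collapses $W^\circ$, then $W\#\Sigma$ corresponds to $c_W^*\Sigma$. A class has this form exactly when it vanishes on $W^\circ$.

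Parts (i) and (ii) below are consequences of topological, Mostow and Bieberbach rigidity; see \cite[Lemma 3.2, Remark 3.4, Proposition 4.1]{BT21}. Part (iii) follows by lifting the smoothing $Q_x$.

\begin{prop}\label{prop:rigidity}
Let $M$ be an aspherical space form of dimension $n\ge5$.
\begin{enumerate}[(i)]
\item If $M_x$ is diffeomorphic to $M\#\Sigma$, then $x=\pm c_M^*\Sigma$.
\item Suppose $G$ acts freely on $M\#\Sigma$. Then $G$ acts freely and isometrically on $M$, for some constant curvature metric (the given one if $M$ is hyperbolic). Moreover, if $\pi:M\to Q$ is the quotient map, there is $x\in\E^0(Q)$ with $\pi^*x=c_M^*\Sigma$ such that the given action is equivalent to the deck action over $Q_x$.
\item If $\pi:M\to Q$ is a regular $G$-cover of oriented manifolds and $\pi^*x=c_M^*\Sigma$, then $G$ acts freely on $M\#\Sigma$ with quotient $Q_x$.
\end{enumerate}
\end{prop}

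\subsection{Transfers and integration}
Let $\Sph^*$ denote stable cohomotopy. A class in $\Sph^0(X)$ has a \emph{rank} in $\Z$ at each point, and on a finite complex the classes of rank zero are nilpotent. A finite cover $\pi:X\to Y$ has a transfer $\pi_!$ in every cohomology theory \cite[Ch.~4]{AdamsLoop}. It is induced by a stable map, is compatible with pullback and composition, and satisfies
\[\pi_!(v\cdot\pi^*x)=\pi_!(v)\cdot x\qquad(v\in\Sph^*(X),\ x\in\E^*(Y)).\]

A compact stably framed $n$-manifold $N$ has a Pontryagin--Thom fundamental class in $\pi_n^s(N,\partial N)$. Pairing with it defines $\int_N:\E^0(N,\partial N)\to\Theta_n$. We use the following standard properties.
\begin{enumerate}[({I}1)]
\item If $N$ is closed and connected, then $\int_Nc_N^*\Sigma=\Sigma$. In particular $c_N^*$ is injective.
\item Integration is compatible with inclusions of codimension zero.
\item If a finite cover $\pi:\widetilde N\to N$ has the pulled back framing, then $\int_{\widetilde N}y=\int_N\pi_!y$.
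\item Changing the framing by $g:N\to\SO$ replaces $\int_Ny$ by $\int_Nw\cdot y$, where $w\in\Sph^0(N)$ is the pullback under $g$ of a universal class of rank one.
\end{enumerate}

\section{Transfers and standard actions (Theorem \ref{thm:standard})}\label{sec:transfer}

Call a cover $\pi:X\to Y$ of degree $d$ between finite complexes \emph{balanced} if $\pi_!v=d$ for some $v\in\Sph^0(X)$ of rank one.

\begin{lem}\label{lem:balanced}
Covers of finite graphs are balanced. Pullbacks and composites of balanced covers are balanced.
\end{lem}

\begin{proof}
For a graph $Y$, the classes of rank zero in $\Sph^0(Y)$ form the group $H^1(Y;\pi_1^s)=H^1(Y;\Z/2)$. This identification commutes with transfers. The transfer $H^1(X;\Z/2)\to H^1(Y;\Z/2)$ is onto, because it is onto on $1$-cochains and every $1$-cochain is a cocycle. Thus $\pi_!(1)-d=\pi_!w$ for some $w$ of rank zero, and we take $v=1-w$.

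The assertion about pullbacks is naturality. If $\pi_1:X\to Y$ and $\pi_2:Y\to Z$ are balanced by $v_1$ and $v_2$, the projection formula shows that $v_1\cdot\pi_1^*v_2$ balances $\pi_2\pi_1$.
\end{proof}

\begin{prop}[Divisibility criterion]\label{prop:criterion}
Let $\pi:M\to Q$ be a balanced cover of degree $d$ between closed connected oriented $n$-manifolds, and suppose $\pi^*x=c_M^*\Sigma$. Then $dx=c_Q^*\Sigma$. If $Q$ is stably framed, then $\Sigma=d\int_Qx$.
\end{prop}

\begin{proof}
We have $c_M^*\Sigma=\mu_M\cdot\Sigma$, where $\mu_M$ is the generator of $\Sph^n(M)\cong H^n(M;\Z)$. This isomorphism shows that $v\mu_M=\mu_M$ for $v$ of rank one, and that $\pi_!\mu_M=\mu_Q$. Choosing $v$ with $\pi_!v=d$, we obtain
\[dx=\pi_!(v\cdot\pi^*x)=\pi_!(\mu_M)\cdot\Sigma=c_Q^*\Sigma.\]
Now apply (I1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:standard}]
Condition (ii) says that $d$ is prime to $|\pi_k(\TopO)|$ for all $k<n$. Assume this, and take $\pi$ and $x$ from Proposition \ref{prop:rigidity}(ii). Since $Q^\circ$ has the homotopy type of an $(n-1)$-complex, $\E^0(Q^\circ)$ has order prime to $d$. On this group $\pi_!\pi^*$ is multiplication by $d$ plus a nilpotent class, so it is invertible. The class $\pi^*x$ vanishes on $\pi^{-1}(Q^\circ)$, and hence $x$ vanishes on $Q^\circ$. Thus $x=c_Q^*\what\Sigma$ for some $\what\Sigma$. The resulting diffeomorphism $Q_x\cong Q\#\what\Sigma$ respects fundamental groups, so it lifts to an equivalence with a standard action.

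If (ii) fails, choose $k<n$ and $0\ne\alpha\in\pi_k(\TopO)$ with $d\alpha=0$. Let $\mathrm{pr}:T^n\to T^k$ be the projection to the first $k$ coordinates. Given $\Sigma=d\what\Sigma$, put
\[x=\mathrm{pr}^*c_{T^k}^*\alpha+c_{T^n}^*\what\Sigma.\]
If $\pi:T^n\to T^n$ multiplies the first coordinate by $d$, then $\pi^*x=c_{T^n}^*\Sigma$. So $\Z/d$ acts freely on $T^n\#\Sigma$ with quotient $T^n_x$. Were this action standard, the quotient would be diffeomorphic to some $T^n\#\Sigma'$, since a flat manifold with fundamental group $\Z^n$ is a torus. Proposition \ref{prop:rigidity}(i) would give $x=\pm c_{T^n}^*\Sigma'$. But $x$ restricts to $c_{T^k}^*\alpha\ne0$ on $T^k$.
\end{proof}

\section{Two facts about flat manifolds}\label{sec:flat}

In this section a cyclic group $G$ of order $p^a$ acts freely on $T=T^n$ by orientation-preserving affine maps. Let $G_i$ be its subgroup of order $p^i$, and put $Q_i=T/G_i$ and $Q=Q_a$. Write $\zeta_d=e^{2\pi\sqrt{-1}/d}$. For $a=1$, both propositions below are essentially in \cite[\S5]{BT21}.

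\begin{prop}\label{prop:circle}
Each cover $Q_{i-1}\to Q_i$ is pulled back from the $p$-fold cover of the circle. Consequently $T\to Q$ is balanced.
\end{prop}

\begin{proof}
Write a generator $g$ of $G_i$ as $t\mapsto At+b$. It has no fixed point, so $b$ lies outside the closed subgroup $(A-1)T$. Choose a character $\chi:T\to S^1$ that is trivial on $(A-1)T$ and has $\chi(b)\ne1$. Then $\chi(gt)=\chi(b)\chi(t)$, so $\chi(b)$ has $p$-power order. After replacing $\chi$ by a power, $\chi(b)=\zeta_p$. Now $\chi$ descends to a $\Z/p$-equivariant map $Q_{i-1}\to S^1$. The last assertion follows from Lemma \ref{lem:balanced}.
\end{proof}

For $p=2$ we also need models for the covers of degree $4$ and $8$. For $m=2,4$, let $\Z/2m$ act freely on $(S^1)^m$ by
\[(z_1,\dots,z_m)\longmapsto(z_2,\dots,z_m,-z_1).\]
The quotient $B_m$ is a closed nonorientable $m$-manifold. Suppose that $G_j/G_i=\langle g\rangle$ has order $2m$. Proposition \ref{prop:circle} gives a smooth map $\chi:Q_i\to S^1$ with $\chi\circ g^m=-\chi$. The map $(\chi,\chi\circ g,\dots,\chi\circ g^{m-1})$ is equivariant, so
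\begin{equation}\label{eq:model}
Q_i\to Q_j\quad\text{is pulled back from}\quad(S^1)^m\to B_m.
\end{equation}

For related results on parallelizability and on spin structures, see \cite{Thorpe,Sadowski} and \cite{GPSz}. The case of odd $p$ in the next proposition is known.

\begin{prop}\label{prop:parallel}
If $|G|\ne4$, then $Q$ is stably parallelizable.
\end{prop}

\begin{proof}
A real representation of $G_i$ defines a vector bundle over $Q_i$. Call the representation \emph{good} if this bundle is stably trivial and has even rank.

{\it Step 1: inducing a good representation gives a good representation.} It suffices to induce from $G_i$ to $G_{i+1}$. On bundles this is the direct image, which is additive. By Proposition \ref{prop:circle}, the direct image of a trivial bundle of even rank is pulled back from an orientable bundle over the circle. So it is trivial.

{\it Step 2: the tangent bundle.} The bundle $TQ$ comes from the linear part of the action, which is a rational representation of $G$. It is therefore a sum of trivial representations and copies of $W_j=\Q(\zeta_{p^j})\otimes\R$ for $1\le j\le a$.

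If $p$ is odd, $W_j$ is induced from the representation $\Q(\zeta_p)\otimes\R$ of $G_{a-j+1}$, which has kernel $G_{a-j}$. Its bundle is pulled back from an orientable bundle of rank $p-1$ over the circle. By Step 1, $W_j$ is good.

Let $p=2$. The $W_j$ with $j\ge2$ preserve orientation, so the sign representation $W_1$ has even multiplicity. By Proposition \ref{prop:circle}, $2W_1$ is good. This settles $a=1$. For $a\ge3$, let $L$ be the standard complex character of $\Z/8$. Then $W_2$ is the representation $L^2$ of $G/G_{a-3}$. For $j\ge3$, $W_j$ is induced from $G_{a-j+3}$, starting with the representation $L\oplus L^3$ of $G_{a-j+3}/G_{a-j}$. By \eqref{eq:model} and Step 1, it remains to show that $L^2$ and $L\oplus L^3$ give stably trivial real bundles over $B_4$.

{\it Step 3: bundles over $B_4$.} Put $u=w_2(L)$. Then $w(L^2)=1$ and $w(L\oplus L^3)=1+u^2$. The tangent bundle of $B_4$ comes from the permutation representation $\R\oplus\mathrm{sign}\oplus L^2$. Hence $w_2(B_4)=0$. Also $w_1(B_4)^2=0$, because the sign character lifts to $\Z/4$. The second Wu class of $B_4$ therefore vanishes, and $u^2=\mathrm{Sq}^2u=0$.

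Both bundles thus have $w_1=w_2=w_4=0$. The only obstruction to stably trivializing a spin bundle over a $4$-complex is $p_1/2\in H^4(-;\Z)$, which reduces to $w_4$. Since $B_4$ is nonorientable, $H^4(B_4;\Z)=\Z/2$ injects into $H^4(B_4;\Z/2)$. So the obstruction vanishes.
\end{proof}

\section{Actions on exotic tori (Theorem \ref{thm:tori})}\label{sec:tori}

The exponent of $G$ is a product of pairwise coprime prime powers, each of which is the order of a cyclic subgroup. It therefore suffices to treat $G=\Z/p^a$. Take $\pi:T\to Q$ and $x$ from Proposition \ref{prop:rigidity}(ii), and use the notation of \S\ref{sec:flat}. If $|G|\ne4$, then Propositions \ref{prop:criterion}, \ref{prop:circle} and \ref{prop:parallel} give $\Sigma\in|G|\Theta_n$.

Suppose $G=\Z/4$. Here $Q$ need not be spin, so we remove a piece of it before integrating. By \eqref{eq:model}, $\pi$ is pulled back along a smooth map $f:Q\to K$, where $K=B_2$ is the Klein bottle. The cover $\rho:Q_1\to Q$ is the pullback of $K_1=(S^1)^2/G_1\to K$. Moreover $TQ=f^*\xi$, where $\xi$ is the orientable bundle over $K$ defined by the linear part of the action.

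As a representation of $G_1$, the linear part contains an even number of sign representations. The cover $(S^1)^2\to K_1$ is pulled back from the circle, so $\xi$ becomes trivial over $K_1$. Frame $Q_1$ by such a trivialization. Proposition \ref{prop:criterion}, applied to $T\to Q_1$, gives
\begin{equation}\label{eq:half}
\Sigma=2\int_{Q_1}\rho^*x.
\end{equation}

Choose a closed disk $D\subset K$ of regular values of $f$, and put $U=f^{-1}(D)$. Let $K'$ be the complement of the interior of $D$, and let $Q'$, $K_1'$, $Q_1'$ be its preimages. The cover $\pi$ has a section over $U$, whose image misses a disk in $T$. Since $\pi^*x=c_T^*\Sigma$, it follows that $x|_U=0$. So $x$ lifts to a class $x'\in\E^0(Q,U)=\E^0(Q',\partial Q')$.

The surface $K'$ is homotopy equivalent to a graph, so $\xi$ is trivial over $K'$. This frames $Q'$. The two resulting framings of $Q_1'$ differ by a map that factors through $K_1'$. By (I2)--(I4),
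\[\int_{Q_1}\rho^*x=\int_{Q'}\rho_!(w)\cdot x',\]
where $w$ is pulled back from a class of rank one in $\Sph^0(K_1')$. Hence $\rho_!w$ is pulled back from a class of rank two in $\Sph^0(K')$. Classes of rank zero on a graph are killed by $2$, so $2\rho_!w=4$. Now \eqref{eq:half} gives $\Sigma=4\int_{Q'}x'$.

This proves the first assertion. A group with cyclic Sylow subgroups has exponent equal to its order. Finally, if $\Sigma\in d\Theta_n$, a translation of order $d$ gives a standard free action on $T^n\#\Sigma$.\qed

\section{Actions without the divisibility property (Theorem \ref{thm:failure})}\label{sec:failure}

\subsection{Tori}
Fix $r\ge3$ and put $G=(\Z/7)^r$. Choose an odd integer $j$ such that
\[n=6\cdot7^rj+1\ \ge\ 7^{r-1}(7^r-1)/6+6.\]
For $r=j=3$ this gives $n=6175$. Write $n=4k-1$ and $m=n-12$.

Up to a power of $2$, the order of the cyclic group $bP_{4i}$ is $2^{2i-1}-1$ times the numerator of $B_{2i}/i$, where $B_{2i}$ is the Bernoulli number \cite{KM}. This numerator is prime to $7$, since $7$ is a regular prime. The $7$-adic valuation of $2^{3s}-1$ is $1+v_7(s)$. As $2k-1=3\cdot7^rj$, we obtain
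\begin{equation}\label{eq:valuations}
v_7|bP_{n+1}|\ge r+1,\qquad v_7|bP_{m+1}|=1.
\end{equation}

Let $\alpha_1\in\pi_{11}^s$ be the element of order $7$ detected by the Steenrod power $P^1$. Put
\[X'=S^m\cup_{\alpha_1}e^n,\qquad X=X'\cup_7e^{m+1},\]
and let $c$ denote the collapse of either complex onto $S^n$. Both complexes are double suspensions.

\begin{lem}[Dividing the top cell]\label{lem:divide}
There are a generator $\Sigma_0$ of the $7$-primary part of $bP_{n+1}$ and a $7$-primary class $z\in[X,\TopO]$ with $7z=c^*\Sigma_0$.
\end{lem}

\begin{proof}
Localize at $7$. By theorems of Sullivan \cite[Chs.~4, 5]{MM}, $\GTop\simeq\BSO$, and $\GO$ is the product of $\BSO$ and a space with finite homotopy groups. Let $\Phi$ be the homotopy fiber of the composite
\[\theta:\BSO\to\GO\to\GTop\simeq\BSO.\]
It maps to the fiber $\TopO$ of $\GO\to\GTop$. On $\pi_{4i}$ the map $\theta$ is multiplication by some nonzero $\theta_i\in\Z_{(7)}$. For $i\ge2$, the surgery sequence shows that $\pi_{4i-1}\Phi=\Z_{(7)}/\theta_i$ maps isomorphically to $(bP_{4i})_{(7)}$. The homotopy groups of $\Phi$ vanish in degrees other than $4i-1$.

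Let $SX'$ be the suspension of $X'$. The $\Z_{(7)}$-module $[SX',\BSO]$ is free on two classes: $y$, which restricts to a generator on the bottom cell, and $y_0$, which is pulled back from a generator on the top cell. Rationally $SX'$ splits as $S^{m+1}\vee S^{n+1}$. In this splitting $y=\bar y+\lambda y_0$, where $\bar y$ lies in the first summand and $\lambda$ represents the $e$-invariant of $\alpha_1$. Hence $v_7(\lambda)=-1$ \cite{AdamsJ}. Composition with $\theta$ is additive and respects the splitting, so
\[\theta_*y=\theta_{k-3}\,y+(\theta_k-\theta_{k-3})\lambda\,y_0.\]
By \eqref{eq:valuations}, the coefficient of $y$ has valuation $1$ and that of $y_0$ is a unit.

Apply the connecting map $\partial:[SX',\BSO]\to[X',\Phi]$. It kills $\theta_*y$ and sends $y_0$ to $c^*\sigma$ for a generator $\sigma$ of $\pi_n\Phi$. So a unit multiple $z'$ of $\partial y$ satisfies $7z'=c^*\sigma$. Since $\pi_m\Phi=\Z/7$, the class $z'$ extends over $X$. Since $\pi_{m+1}\Phi=0$, restriction from $[X,\Phi]$ to $[X',\Phi]$ is injective, so the relation holds on $X$. Now map to $\TopO$.
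\end{proof}

The tori in the next proof are those used by Vasquez \cite{Vasquez} and Cliff--Weiss \cite{CW} in the study of flat manifolds with given holonomy.

\begin{lem}\label{lem:flatQ}
There is a free affine action of $G$ on $T^n$, with quotient $\pi:T^n\to Q$, and a class $\omega\in H^m(Q;\F_7)$ such that $\pi^*\omega=0$ and $P^1\omega\ne0$.
\end{lem}

\begin{proof}
Cohomology has coefficients in $\F_7$. For each subgroup $C\le G$ of order $7$, choose a faithful character $\chi_C:C\to S^1$ and put
\[T_C=\{f:G\to S^1\mid f(g+h)=\chi_C(h)f(g)\text{ for all }g\in G,\ h\in C\}.\]
This is a torus of dimension $7^{r-1}$. The group $G$ acts by translating the argument, which permutes and rotates the coordinates, and $C$ acts freely. So $G$ acts freely on $T_0=\prod_CT_C$, a torus of dimension $7^{r-1}(7^r-1)/6$.

{\it Claim.} The map $H^i(G)\to H^i(T_0/G)$ is injective for $i\le7^{r-1}$.

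{\it Proof of Claim.} The module $H^1(T_0)$ is the permutation module on $\bigsqcup_CG/C$. A nonempty subset of this set with fewer than $7^{r-1}$ elements has a proper stabilizer. Hence, for $0<t<7^{r-1}$, the module $H^t(T_0)=\Lambda^tH^1(T_0)$ is a sum of modules induced from proper subgroups.

Let $\Pi\in H^*(G)$ be the product of the Bocksteins $\beta\chi$ of all nonzero $\chi\in H^1(G)$. It restricts to zero on every proper subgroup, so it annihilates $H^*(G;H^t(T_0))$ for these $t$. On the other hand, $\Pi$ is not a zero divisor in $H^*(G)$, which is free over the polynomial ring on the Bocksteins of a basis. The spectral sequence of $T_0\to T_0/G\to BG$ is one of $H^*(G)$-modules. By induction on the page, no differential from a row $0<t<7^{r-1}$ hits the bottom row. Differentials from higher rows land in degrees greater than $7^{r-1}$. This proves the Claim.

Fix $0\ne\chi\in H^1(G)$. Let $G$ act linearly through $\chi$ on the $6$-torus $T_1=\Z[\zeta_7]\otimes\R/\Z$, and trivially on a torus $T_2$ of dimension $n-\dim T_0-6$. Put $Q=(T_0\times T_1\times T_2)/G$. The projection $Q\to T_0/G$ has a section, and $13\le7^{r-1}$. So $H^{13}(G)$ injects into $H^{13}(Q)$.

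For an oriented bundle with Thom class $U$, define $q_1\in H^{12}$ by $P^1U=q_1U$. This class is additive and equals $c_1^6$ on a complex line bundle. The representation $\R[G/C]$ has $q_1=\frac12\sum_\psi(\beta\psi)^6$, where $\psi$ runs over $H^1(G/C)\cong\F_7^{r-1}$. The sum is zero, because the values of a polynomial of degree less than $6(r-1)$ on $\F_7^{r-1}$ add up to zero. The factor $T_1$ contributes $(1+2^6+3^6)(\beta\chi)^6$. Thus $q_1(TQ)=3(\beta\chi)^6$, and $\chi\cdot q_1(TQ)\ne0$ in $H^{13}(Q)$.

By Poincar\'e duality there is $w\in H^{n-13}(Q)$ with $w\chi\,q_1(TQ)\ne0$. Put $\omega=w\chi$. Then $\pi^*\omega=0$, and the Wu formula gives $P^1\omega=\pm q_1(TQ)\,\omega\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}(i)]
The integral homology of $K(\Z/7,m)$ vanishes strictly between degrees $m$ and $n=m+12$. In degree $n$ it is $\Z/7$, detected by $P^1$ of the fundamental class. So the map $X_{(7)}\to K(\Z/7,m)$ given by the bottom class is $n$-connected. The class $\omega$ of Lemma \ref{lem:flatQ} therefore lifts to a map $f:Q\to X_{(7)}$. Since $P^1\omega\ne0$, the degree $e\in\Z_{(7)}$ of $c\circ f$ is a unit.

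Put $x=f^*z$, regarded as a $7$-primary element of the finite group $\E^0(Q)$. Lemma \ref{lem:divide} gives
\[7x=c_Q^*(e\Sigma_0).\]
Since $\pi^*\omega=0$ and $(T^n)^\circ$ has the homotopy type of an $(n-1)$-complex, $f\circ\pi$ is nullhomotopic on $(T^n)^\circ$. Thus $\pi^*x=c_{T^n}^*\Sigma$ for some $\Sigma\in\Theta_n$. By Proposition \ref{prop:rigidity}(iii), $G$ acts freely on $T^n\#\Sigma$.

As $\pi$ has degree $7^r$ and $c_{T^n}^*$ is injective, we have $7\Sigma=7^re\Sigma_0$. If $\Sigma=7^r\Sigma'$, then $7^r(e\Sigma_0-7\Sigma')=0$. But $bP_{n+1}$ is a direct summand of $\Theta_n$ \cite{Brumfiel}, and $e\Sigma_0-7\Sigma'$ projects to a generator of its $7$-primary part. That generator has order at least $7^{r+1}$ by \eqref{eq:valuations}, a contradiction.
\end{proof}

\subsection{Involutions}

\begin{lem}\label{lem:involution}
Let $\pi:M\to Q$ be a connected double cover of a closed spin manifold of dimension $n\ge7$. Suppose some $\gamma\in\pi_1Q\setminus\pi_1M$ has $[\gamma^2]=0$ in $H_1(M;\Z)$. Then $c_M^*(\eta\alpha)$ lies in the image of $\pi^*$ for every $\alpha\in\Theta_{n-1}$.
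\end{lem}

\begin{proof}
Represent $\gamma$ by a framed embedded circle, and let $f:Q\to S^{n-1}$ be its collapse map. The Pontryagin--Thom construction identifies $[M,S^{n-1}]$ with
\[\Omega_1^{\mathrm{Spin}}(M)=H_1(M;\Z)\oplus\Omega_1^{\mathrm{Spin}},\]
and $\eta\circ c_M$ corresponds to the nonzero element of the second summand. The map $f\circ\pi$ corresponds to the connected double cover of our circle. This is nullhomologous by hypothesis. It is also nonbounding, since both spin structures on a circle pull back to the nonbounding one under the connected double cover. Hence $f\circ\pi\simeq\eta\circ c_M$, and $\pi^*(f^*\alpha)=c_M^*(\eta\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}(ii)]
By Proposition \ref{prop:rigidity}(iii), it suffices to find covers as in Lemma \ref{lem:involution}.

{\it Flat case.} Let $v=(\frac12,0,0,\frac12)$ and $A=\Z^4+\Z v$. Let $\Gamma$ be generated by the translations $A$ and
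\[g_1(x,y,z,t)=(x+\tfrac12,-y+\tfrac12,-z,t),\qquad g_2(x,y,z,t)=(-x,y+\tfrac12,-z+\tfrac12,t).\]
Then $\Gamma/A\cong(\Z/2)^2$. The elements of $Ag_1$, $Ag_2$ and $Ag_1g_2$ act by nonzero translations on the coordinates $(x,t)$, $y$ and $z$ respectively. So $\Gamma$ acts freely on $\R^4$.

Let $V$ be the linear part of the action on the first three coordinates, and let $\Gamma$ act on $T^3$ through $V$. Put $Q=(\R^4\times T^3)/\Gamma\times T^{n-7}$. Its tangent bundle is stably $V\oplus V$ with $V$ orientable, so $Q$ is spin. Let $M$ be the double cover corresponding to $\langle A,g_2\rangle$. It has holonomy $\Z/2$ and is stably parallelizable by Proposition \ref{prop:parallel}. Both $g_1^2$ and the commutator $[v,g_2]$ are the translation by $(1,0,0,0)$, so we can take $\gamma=g_1$.

{\it Hyperbolic case.} Let $\Gamma$ be a torsion-free cocompact arithmetic lattice of simplest type in $\SO_0(n,1)$. After passing to finite index, we may assume that $\Hy^n/\Gamma$ is stably parallelizable \cite{Sullivan}, and that every quasiconvex subgroup is a retract of a finite index subgroup \cite{BHW,HW}. Restricting the quadratic form gives a quasiconvex subgroup $\pi_1N\le\Gamma$, where $N$ is a closed oriented hyperbolic $3$-manifold.

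Liu and Sun \cite{LS} proved that such an $N$ has a finite cover with a degree one map to any given closed oriented $3$-manifold. We may therefore assume that there is a degree one map $g:N\to\R P^3$. Let $a\in H^1(N;\Z/2)$ be the pullback of the generator. Choose $\gamma\in\pi_1N$ Poincar\'e dual to the pullback of the generator of $H^2(\R P^3;\Z)$. Then $a(\gamma)=\langle a^3,[N]\rangle=1$. In the double cover of $N$ defined by $a$, the loop $\gamma^2$ is dual to a class pulled back from $H^2(S^3;\Z)=0$. So it is nullhomologous.

Take a retraction $\Gamma'\to\pi_1N$ from a finite index subgroup of $\Gamma$. Put $Q=\Hy^n/\Gamma'$, and let $M$ be the double cover defined by composing the retraction with $a$. The hypotheses of Lemma \ref{lem:involution} hold.

{\it The choice of $\alpha$.} The map $\Theta_*\to\operatorname{coker}J$ commutes with $\eta$. For $n=9$, let $\alpha$ generate $\Theta_8$. Then $\eta\alpha$ maps to $\eta\epsilon\ne0$ in $\operatorname{coker}(J)_9\cong(\Z/2)^2$; compare \cite[Table 1]{BKKT}. For $n=8k+2$, let $\alpha$ represent Adams' class $\mu_{8k+1}$ \cite{AdamsJ,KM}. Then $\eta\alpha$ has nonzero image in $\pi_{8k+2}KO=\Z/2$. In both cases $\eta\alpha\notin2\Theta_n$.
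\end{proof}

\section{Asymmetric smoothings (Theorem \ref{thm:asymmetric})}\label{sec:asymmetric}

\subsection{The construction}

\begin{prop}\label{prop:construction}
For $n\ge5$ and a finite group $G$, there is a closed oriented hyperbolic $n$-manifold $M$ such that:
\begin{enumerate}[(i)]
\item $\Isom(M)\cong G$ acts freely and preserves orientation;
\item $M/G$ is stably parallelizable;
\item $M\to M/G$ is pulled back from a cover of a finite graph.
\end{enumerate}
\end{prop}

We use the following results. Bars denote closures in profinite completions.

\begin{enumerate}[({H}1)]
\item There is a closed nonarithmetic hyperbolic $n$-manifold containing a two-sided embedded closed totally geodesic hypersurface \cite{GPS}. Its fundamental group is virtually compact special \cite{BHW}. This also follows from Wise's hierarchy theorem \cite{Wise}, since the group is assembled from quasiconvex subgroups of arithmetic lattices of simplest type. Its commensurator $\Gamma<\Isom(\Hy^n)$ is a cocompact lattice \cite{Margulis}.
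\item In a hyperbolic virtually compact special group, quasiconvex subgroups are separable \cite{HW}. If such a subgroup $L$ is almost malnormal, meaning that $L\cap\gamma L\gamma^{-1}$ is finite for $\gamma\notin L$, then $\ov L$ is almost malnormal in the profinite completion. If the group is torsion-free, so is its completion \cite[\S3]{WZ}.
\item Let $\Delta\lhd\Gamma$ have finite index, and let $K\lhd\Delta$ have nonabelian free quotient $F$. Let $D$ be the group of elements of $N_\Gamma(K)$ that induce inner automorphisms of $F$. Then $D$ has a finite index subgroup $A_0$ with $N_\Gamma(A_0)=A_0$. This is the main algebraic theorem of \cite{BL} (Theorem 3.1 in the arXiv version), applied to the trivial group.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:construction}]
By \cite{Sullivan}, we can choose a finite index subgroup $\Gamma_1\lhd\Gamma$, inside the fundamental group in (H1), such that $\Hy^n/\Gamma_1$ is stably parallelizable. In particular $\Gamma_1$ is torsion-free and preserves orientation. The main task is to arrange that $D\le\Gamma_1$ in (H3). Step 2 adapts a commutator argument of \cite{BL}, with the profinite completion $\what\Gamma$ in place of a congruence quotient.

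{\it Step 1: $\Gamma_1$ has trivial centralizer in $\what\Gamma$.} Suppose $s\in\what\Gamma$ centralizes $\Gamma_1$. Choose $1\ne h\in\Gamma_1$, and let $L\le\Gamma$ be the stabilizer of its axis. This subgroup is quasiconvex and almost malnormal. Since $s$ commutes with $h$, (H2) gives $s\in\ov L$. Likewise $s\in\gamma\ov L\gamma^{-1}$ for $\gamma\in\Gamma\setminus L$. By (H2) again, $s$ has finite order.

The action on the axis maps $L$ onto $\Z$ or $\Z\rtimes\Z/2$ with finite kernel. By separability $\ov L$ is the profinite completion of $L$, so it maps onto $\what\Z$ or $\what\Z\rtimes\Z/2$ with the same kernel. The image of $s$ commutes with that of $h$, so it lies in $\what\Z$. Having finite order, it is trivial. Thus $s\in L$. An isometry of $\Hy^n$ centralizing a lattice is the identity, so $s=1$.

{\it Step 2: arranging $D\le\Gamma_1$.} Let $Y\subset\Hy^n/\Gamma_1$ be a component of the preimage of the hypersurface in (H1). Its lifts to $\Hy^n$ are disjoint hyperplanes. Their dual tree $\mathcal T$ has vertices of infinite valence, and $\Gamma_1$ acts on it without inversions and with one orbit of edges. An edge stabilizer $P$ is quasiconvex. It is malnormal in $\Gamma_1$, because the axis of a nontrivial element cannot lie in two disjoint hyperplanes. Fix a conjugate $P'=hPh^{-1}$ with $h\in\Gamma_1\setminus P$. By (H2),
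\begin{equation}\label{eq:disjoint}
\ov P\cap\ov{P'}=1.
\end{equation}

Take a decreasing cofinal sequence of finite index subgroups $\Delta_i\lhd\Gamma$ contained in $\Gamma_1$. Since $P$ is separable, we may assume that all vertices of the finite graph $\mathcal T/\Delta_i$ have valence at least $3$. The group $\Delta_i$ surjects onto the nonabelian free group $F_i=\pi_1(\mathcal T/\Delta_i)$. The kernel $K_i$ is generated by the vertex stabilizers in $\Delta_i$, so it is normal in $\Gamma_1$. Let $D_i$ be the corresponding group in (H3).

An automorphism of $\mathcal T/\Delta_i$ that is trivial in $\Out(F_i)$ is the identity. Indeed, it has a lift to the universal cover that commutes with $F_i$. This lift fixes all ends, and hence fixes the tree, as every vertex is the center of a tripod.

Now let $s\in D_i$ and $g\in\Gamma_1$. The commutator $[s,g]$ lies in $\Gamma_1$ and is trivial in $\Out(F_i)$. It therefore fixes every edge of $\mathcal T/\Delta_i$, so
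\[[s,g]\in P\Delta_i\cap P'\Delta_i.\]
Suppose there were $s_i\in D_i\setminus\Gamma_1$ for every $i$. A subsequence would converge to some $s\in\what\Gamma\setminus\ov{\Gamma_1}$. By \eqref{eq:disjoint}, $s$ would centralize $\Gamma_1$, contradicting Step 1. So $D_i\le\Gamma_1$ for some $i$.

By (H3) there is a finite index subgroup $A_0\le D_i$ with $N_\Gamma(A_0)=A_0$. Restricting the map $D_i\to\mathrm{Inn}(F_i)\cong F_i$ gives a surjection $\phi:A_0\to F$ onto a finitely generated nonabelian free group.

{\it Step 3: inserting $G$.} Choose $\Delta\lhd\Gamma$ of finite index $e$ with $\Delta\le A_0$. Choose a prime $\ell>\max(e|G|,4)$ and a surjection from $F$ to the symmetric group on $\ell$ letters. Let $F'\le F$ be a point stabilizer, and put $A=\phi^{-1}(F')$. Then $[A_0:A]=\ell$, so $A\Delta=A_0$.

The group $F'$ has rank greater than $\ell$, and its normal subgroup $\phi(A\cap\Delta)$ has index at most $e$. Some coset of this subgroup therefore contains $|G|$ elements of a free basis of $F'$. Label them $y_g$ for $g\in G$. Define $\psi:F'\to G$ by $\psi(y_g)=g$, sending the remaining basis elements to $1$. Let $B$ be the kernel of $\psi\phi:A\to G$.

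Since $\psi(y_gy_1^{-1})=g$, the group $A\cap\Delta$ surjects onto $G$. Hence $B\Delta=A\Delta=A_0$. Anything normalizing $B$ thus normalizes $A_0$, and
\[A\le N_\Gamma(B)\le A_0.\]
The subgroup $B$ is not normal in $A_0$: its index is $\ell|G|<\ell!$, whereas the normal core of $A$ has index $\ell!$. As $\ell$ is prime, $N_\Gamma(B)=A$.

Put $M=\Hy^n/B$. The normalizer of $B$ in $\Isom(\Hy^n)$ lies in the commensurator $\Gamma$, so $\Isom(M)=A/B\cong G$. Properties (i) and (ii) hold because $A\le\Gamma_1$. Property (iii) holds because $A\to G$ factors through $F'$.
\end{proof}

\subsection{The computation}

\begin{proof}[Proof of Theorem \ref{thm:asymmetric}]
Take $M$ from Proposition \ref{prop:construction}. If $\Sigma\in|H|\Theta_n$, a standard action realizes $H$.

Conversely, suppose that $H$ is realized on $M\#\Sigma$. The action preserves orientation, since the isometric action does. The lifts of the action to the universal cover form an extension of $H$ by $\pi_1M$. As $\pi_1M$ has trivial center, this extension is determined by $H\to\Out(\pi_1M)$. It is therefore $\pi_1(M/H)$, which is torsion-free. A nontrivial element of $H$ with a fixed point would have a lift of finite order, so the action is free.

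Proposition \ref{prop:rigidity}(ii) now gives a subgroup $H'\le\Isom(M)$ isomorphic to $H$, and a class $x\in\E^0(M/H')$ that pulls back to $c_M^*\Sigma$. The manifold $M/H'$ covers $M/G$, so it is stably parallelizable. The cover $M\to M/H'$ is pulled back from a graph, so it is balanced. Proposition \ref{prop:criterion} gives $\Sigma\in|H|\Theta_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asymmetric}]
If a prime $p$ divides $|\Isom^+(M)|$ and $\Sigma\in p\Theta_n$, then $\Z/p$ has a standard action on $M\#\Sigma$. If $\Sigma\notin p\Theta_n$ for every prime $p$ dividing $|G|$, take $M$ from Theorem \ref{thm:asymmetric}. No subgroup of prime order is realized, so $M\#\Sigma$ is asymmetric by Borel's theorem.

If $\Theta_n\ne0$, choose a prime $p$ dividing $|\Theta_n|$ and $\Sigma\notin p\Theta_n$, and let $G$ be any $p$-group. If $\Theta_n=0$, then $M\#\Sigma\cong M$ carries the action of $\Isom(M)$.
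\end{proof}

\end{document}
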